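\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\EPR}{\mathsf{EPR}}
\newcommand{\StoqMA}{\mathsf{StoqMA}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[The bipartite SU($d$) antiferromagnet]
{StoqMA-completeness of the\\ bipartite SU($d$) antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The SU($d$) Heisenberg antiferromagnet on a bipartite graph has no sign problem,
and none of its couplings is frustrated. For $d=2$ the problem of estimating its
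ground energy is bipartite Quantum Max-Cut, which was recently placed in $\BQP$.
For larger $d$ the problem was known only to lie in $\StoqMA$. We show that it is
$\StoqMA$-complete, and in particular $\NP$-hard, for every fixed $d\ge3$. The
main ingredient is a small graph tuned so that two phases coexist. The
bottleneck between the phases makes this graph behave as a single qubit.
\end{abstract}

\maketitle

\section{Overview}

Fix an integer $d\ge2$. Given a graph $G$ with edge weights $w_{uv}$, put a copy
of $\mathbb{C}^d$ at each vertex, and let
$$
H_G=\sum_{uv}w_{uv}E_{uv},\qquad\text{where}\quad
E=\sum_{a,b=1}^d\ket{aa}\bra{bb}
$$
is $d$ times the projector onto the maximally entangled state. Write
$\lambda(\cdot)$ for the largest eigenvalue. Our subject is the following
problem.
\begin{description}
\item[\normalfont\it Name] $\EPR_d$.
\item[\normalfont\it Instance] A bipartite graph $G$ with nonnegative rational
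weights, and thresholds $\theta_1<\theta_2$. An upper bound on the weights and on
$1/(\theta_2-\theta_1)$ is given in unary.
\item[\normalfont\it Output] Whether $\lambda(H_G)\ge\theta_2$ or
$\lambda(H_G)\le\theta_1$, given that one of these holds.
\end{description}
The operator $-H_G$ is the SU($d$) Heisenberg antiferromagnet of Affleck
\cite{Affleck} and Read and Sachdev \cite{RS}, with the fundamental
representation on one side of the bipartition and its conjugate on the other.
All entries of $H_G$ are nonnegative. For this reason the model is a standard
subject of quantum Monte Carlo simulation \cite{HKT}, and $\EPR_d$ belongs to
$\StoqMA$, the class of ground energy problems without a sign problem \cite{BBT}.
This class contains $\NP$.

The case $d=2$ is known as bipartite Quantum Max-Cut, or the bipartite EPR
problem \cite{King}. Cubitt and Montanaro \cite{CM} noted its membership of
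$\StoqMA$, and for over a decade it was not known whether it is complete for that
class. Rapid mixing of quantum Monte Carlo was proved on star-like graphs
\cite{TSC}, and Marwaha and Sud \cite{MS} identified the problem as a point of
transition in the complexity of two-qubit interactions. Recently Rayudu and
Takahashi \cite{RT}, and Bravyi, Gosset, Liu and Wong \cite{BGLW}, showed that
$\EPR_2$ is in $\BQP$. So it is not $\NP$-hard unless $\NP\subseteq\BQP$.

Less is known for $d\ge3$. Piddock and Montanaro \cite{PMqudit} proved that the
interaction $E$ gives a $\mathsf{QMA}$-complete problem when weights of both
signs are allowed, and left the restriction to a single sign for future work. We
know of no hardness result for $\EPR_d$ for any $d$. There is a reason to expect
the problem to be easy, namely that the terms of $H_G$ do not appear to compete.
Among product states, the state $\ket{11\cdots1}$ maximises all of them at once.

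We show that $\EPR_d$ is nevertheless $\StoqMA$-complete for every $d\ge3$
(Theorem~\ref{thm:main}). The reduction is from the transverse Ising model, and
it needs two gadgets. The first is a weighted complete bipartite graph of
logarithmic size, tuned so that a more entangled phase and a more ordered phase
have equal weight. The two phases are the basis states of a qubit, and the slow
tunnelling between them is the transverse field. The second gadget is a path on
three vertices, whose ends compete for entanglement with its centre. It supplies
the frustration that $H_G$ seems to lack.

Both gadgets have precedents. Goldberg and Jerrum \cite{GJ} used a first-order
phase transition on the complete graph as a bistable gadget for the ferromagnetic
Potts model. Exponentially small gaps at mean-field quantum first-order
transitions are familiar in physics \cite{JKKMP}, and the dimerisation of the
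SU($d$) chain \cite{ADW} is an earlier sign that $d\ge3$ differs from $d=2$. The
second gadget rests on a failure of the second Griffiths inequality, of the kind
found by Hurst and Sherman \cite{HS} for the Heisenberg ferromagnet.

\section{The antiferromagnet with fields}

From now on $d\ge3$ is fixed and $k=d-1$. Constants, including those implicit in
$O(\cdot)$, depend only on $d$ unless we say otherwise. We call vertices
\emph{sites} and the basis states $1,\dots,d$ \emph{colours}. The two sides of
the bipartition are \emph{left} and \emph{right}. Let
$g=d^{-1/2}\sum_a\ket a$ and $F=\proj g$, so that every entry of $F$ is $1/d$. A
\emph{Hamiltonian with fields} is an operator
$$
H=H_G+\sum_v h_vF_v
$$
with $G$ bipartite and all $w_{uv},h_v\ge0$. Such an $H$ has nonnegative entries,
so $\lambda(H)$ has a nonnegative eigenvector. By averaging this vector we see
that, if $H$ is invariant under a group of permutations of the sites, then
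$\lambda(H)$ is attained on the invariant vectors.

The first lemma is the usual first- and second-order perturbation theory (see
\cite{BH}), in the form that we need. In it, a compression $\Pi V\Pi$ is regarded
as an operator on the range of $\Pi$.

\begin{lemma}\label{lem:pert}
Let $\Pi$ be the projector onto the kernel of a Hermitian matrix $A$, and suppose
that $A\le-\kappa(1-\Pi)$ with $\kappa>0$. Let $V$ and $W$ be Hermitian.
\begin{enumerate}
\item[(a)] If $\|V\|\le\kappa/4$, then
$|\lambda(A+V)-\lambda(\Pi V\Pi)|\le2\|V\|^2/\kappa$.
\item[(b)] Suppose that $\Pi V\Pi=0$, that $W$ commutes with $\Pi$, and that
$1,\|V\|,\|W\|\le\Lambda$. Let $R$ be the inverse of $-A$ on the range of
$1-\Pi$, and zero on the kernel. Then, for $\Delta\ge C\Lambda^6$,
$$
\lambda(\Delta A+\sqrt\Delta\,V+W)=\lambda\big(\Pi(W+VRV)\Pi\big)
+O(\Lambda^3/\sqrt\Delta),
$$
where the constants depend only on $\kappa$.
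\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mu=\lambda(\Pi V\Pi)$, so $\lambda(A+V)\ge\mu$. If $\xi$ is a unit
vector and $s=\|(1-\Pi)\xi\|$, then
$\bra\xi A+V-\mu\ket\xi\le2\|V\|s-(\kappa-2\|V\|)s^2\le2\|V\|^2/\kappa$.

(b) Let $H$ be the operator on the left, and $H_+$ its compression to the range
of $1-\Pi$. For real $z=O(\Lambda^2)$, the operator $z-H_+$ is positive definite
and $\Delta(z-H_+)^{-1}=R+O(\Lambda/\sqrt\Delta)$. By the Schur complement
criterion, $H\le z$ if and only if
$\Pi W\Pi+\Delta\Pi V(z-H_+)^{-1}V\Pi\le z$. The operator in the last inequality
is $\Pi(W+VRV)\Pi+O(\Lambda^3/\sqrt\Delta)$.
\end{proof}

The second lemma says that fields come for free. They can be simulated by two
large spins, which behave classically in the sense of Lieb \cite{Lieb}.

\begin{lemma}\label{lem:fields}
Let $H$ be a Hamiltonian with fields, let $S=1+\sum_vh_v$, and let
$0<\varepsilon<1$. In time polynomial in $S$, $1/\varepsilon$ and the size of $H$,
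one can construct a bipartite graph $G'$ with nonnegative weights, and a number
$W$, such that $|\lambda(H_{G'})-W-\lambda(H)|\le\varepsilon$.
\end{lemma}

\begin{proof}
Add $N$ new sites on the left and $N$ on the right. Join each new left site to
each new right site with weight $W/N^2$. Join each old site $v$ to all the new
sites on the opposite side, with weight $h_v/N$. Putting every new site in the
state $g$ shows that $\lambda(H_{G'})\ge\lambda(H)+W$.

For the upper bound we may restrict each set of $N$ new sites to its symmetric
subspace. Let $dx$ be the invariant measure on the unit sphere of
$\mathbb{C}^d$ whose total mass is the dimension of that subspace. On the
subspace we have, for any $d\times d$ matrix $A$,
$$
\int\proj x^{\otimes N}dx=1,\qquad
\int\bra xA\ket x\,\proj x^{\otimes N}dx=\frac{\Tr A+\sum_jA_j}{N+d}.
$$
The first identity is Schur's lemma. For the second, apply the first to $N+1$
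sites and take the partial trace against $A$ on the last site. Here one uses the
fact that the symmetriser of $N+1$ sites is that of $N$ sites multiplied by
$(1+\sum_j\mathrm{swap}_{j,N+1})/(N+1)$. Hence $N^{-1}\sum_j\ket a\bra b_j$ is
the integral of $\bar x_ax_b+O(1/N)$ against $\proj x^{\otimes N}dx$. It follows
that
$$
H_{G'}=\iint\Big(H_{x,y}+O\big(\tfrac{W+S}N\big)\Big)\otimes
\proj x^{\otimes N}\otimes\proj y^{\otimes N}\,dx\,dy,
$$
where
$$
H_{x,y}=H_G+\sum_{v\text{ right}}h_v\proj{\bar x}_v
+\sum_{v\text{ left}}h_v\proj{\bar y}_v+W|\langle\bar y|x\rangle|^2 .
$$
If $\bar y=x$ then $H_{x,y}$ is unitarily equivalent to $H+W$. To see this, take
a unitary $U$ with $Ug=x$, and apply $U$ to the left sites and $\bar U$ to the
right sites, which preserves $H_G$. In general let
$s=\|\proj{\bar y}-\proj x\|$, so that $|\langle\bar y|x\rangle|^2=1-s^2$. Then
$$
\lambda(H_{x,y})\le\lambda(H)+sS+W(1-s^2)\le\lambda(H)+W+S^2/4W .
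$$
Take $W=S^2/\varepsilon$, and let $N$ be a large enough multiple of
$(W+S)/\varepsilon$.
\end{proof}

\section{A block with two phases}

A \emph{block} has left sites $\ell_1,\dots,\ell_m$ and right sites
$r_1,\dots,r_m$. We call the pair $(\ell_i,r_i)$ a \emph{dimer}. Set
$$
J=\frac{19k}{20},\qquad h_*=\frac{k-1}{40},\qquad\sigma=\frac{19d}{20},
$$
and define
$$
B_h=\sum_iE_{\ell_ir_i}+\frac Jm\sum_{i\ne j}E_{\ell_ir_j}
+h\sum_i(F_{\ell_i}+F_{r_i}).
$$
The first sum rewards entanglement within each dimer, while the other two reward
a common polarisation.

We begin with states in which all dimers are alike. Let $\calM$ be the compact
set of $d\times d$ matrices with nonnegative entries and Frobenius norm $1$. We
measure distances in $\calM$ by the Frobenius norm. If every dimer is in the
state $\sum_{ab}M_{ab}\ket{ab}$, where $M\in\calM$, then the expectation of $B_h$
is $m\,e_h(M)+O(1)$, where
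$$
e_h(M)=(\Tr M)^2+J\Tr(MM^TM^TM)+hf(M),\qquad f(M)=\|Mg\|^2+\|M^Tg\|^2.
$$

\begin{lemma}\label{lem:wells}
The function $e_{h_*}$ has exactly two maximisers $M_0,M_1$ in $\calM$. They are
symmetric, have positive entries, and are invariant under permutations of the
colours. Moreover, $f(M_0)<f(M_1)$.
\end{lemma}

\begin{proof}
Let $x_1\ge\dots\ge x_d$ be the singular values of $M$. Bounding the three terms
separately gives
$$
e_{h_*}(M)\le\Phi(x):=\Big(\sum_ix_i\Big)^2+J\sum_ix_i^4+2h_*x_1^2 .
$$
Let $x$ maximise $\Phi$ over all nonnegative unit vectors. Since $h_*>0$, its
largest coordinate is $x_1$. Regard $\Phi$ as a function of the squares $x_i^2$,
which range over a simplex. Its derivative with respect to $x_i^2$ is $p(x_i)$
for $i\ge2$ and $p(x_1)+2h_*$ for $i=1$, where
$p(y)=y^{-1}\sum_jx_j+2Jy^2$. As $p(y)\to\infty$ when $y\to0$, no coordinate of
$x$ vanishes, and so
$$
p(x_1)+2h_*=p(x_2)=\dots=p(x_d).
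$$
Suppose that $x_i>x_j$ for some $i,j\ge2$. The function $p$ is convex and
$p(x_i)=p(x_j)$, so $p$ is nondecreasing beyond $x_i$. This gives
$p(x_1)\ge p(x_i)$, a contradiction. Thus $x=(t,1,\dots,1)/\sqrt{t^2+k}$ for some
$t\ge1$. For such vectors
\begin{equation}\label{eq:square}
\Phi(x)=k+\frac k\sigma+\frac Jk
-\frac k\sigma\left(\frac{t^2-\sigma t+k}{t^2+k}\right)^2 .
\end{equation}
To check this, multiply by $(t^2+k)^2$ and compare coefficients, using
$\sigma=Jd/k$ and $2h_*=(k-1)(1-J/k)$.

Now $d^2/4k\ge9/8>(20/19)^2$, so $\sigma^2>4k$. Also $1-\sigma+k>0$ and
$\sigma>2$. Hence $t^2-\sigma t+k$ has two roots, with $1<t_0<t_1$. Equality in
$e_{h_*}(M)\le\Phi(x)$ requires $\Tr M=\sum_ix_i$, which makes $M$ positive
semidefinite. It also requires $g$ to be an eigenvector for $x_1$. So the only
candidates are
$$
M_i=\frac{1+(t_i-1)F}{\sqrt{t_i^2+k}}\qquad(i=0,1),
$$
and both attain the maximum of $\Phi$. Finally, $f(M_i)=2t_i^2/(t_i^2+k)$.
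\end{proof}

We now show that these two maxima make the block into a qubit. We regard $B_h$ as
acting on the subspace that is symmetric under permutations of the dimers. Let
$\lambda_1\ge\lambda_2\ge\lambda_3$ be its three largest eigenvalues there, let
$\gamma=(\lambda_1-\lambda_2)/2$, and let $\Pi$ project onto the top two
eigenvectors. The rest of the construction will see the block only through the
operators
$$
Q_{ab}=\frac1m\sum_i\ket a\bra b_{\ell_i}.
$$
We write $X$ and $Z$ for the Pauli matrices.

\begin{lemma}\label{lem:qubit}
There are constants $c,C>0$ such that, for every large enough $m$, some
$h\in[h_*/2,2h_*]$ has the following properties.
\begin{enumerate}
\item[(a)] $e^{-Cm}\le\gamma\le e^{-cm}$, and
$\lambda_1-\lambda_3\ge e^{cm}\gamma$.
\item[(b)] The range of $\Pi$ can be identified with $\mathbb{C}^2$ so that
$\Pi(B_h-\lambda_1)\Pi=\gamma(X-1)$ and, with errors $O(e^{-cm})$ in norm,
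$$
\Pi Q_{aa}\Pi\approx\frac1d,\qquad
\Pi Q_{ab}\Pi\approx\frac{\beta+\beta'Z}d\quad(a\ne b).
$$
Here $\beta$ and $\beta'$ are numbers with $0\le\beta\le1$ and $c\le\beta'\le1$.
\end{enumerate}
Such an $h$, together with $\lambda_1,\gamma,\beta,\beta'$, can be computed to any
precision $e^{-O(m)}$ in time $e^{O(m)}$.
\end{lemma}

\begin{proof}
\emph{Occupation numbers.}
The symmetric subspace has the usual orthonormal basis indexed by the set
$\Omega$ of $d\times d$ arrays $\nu$ of nonnegative integers with sum $m$. The
entry $\nu_{ab}$ counts the dimers with colours $(a,b)$. Note that
$|\Omega|=\poly(m)$. Let $M(\nu)\in\calM$ have entries $\sqrt{\nu_{ab}/m}$. Then
\begin{equation}\label{eq:dist}
\|M(\nu)-M(\nu')\|^2\le\|\nu-\nu'\|_1/m\le2\|M(\nu)-M(\nu')\|.
\end{equation}
Call $\nu$ and $\nu'$ \emph{adjacent} if $\|\nu-\nu'\|_1\le4$. In this basis
$B_h$ and $Q_{ab}$ have nonnegative entries, which vanish between non-adjacent
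arrays.

For pairs of colours $\alpha\ne\alpha'$, the operator
$\sum_i\ket{\alpha'}\bra\alpha_i$ moves one unit of $\nu$ from $\alpha$ to
$\alpha'$, with coefficient $\sqrt{\nu_\alpha(\nu_{\alpha'}+1)}$. Terms that act
on two dimers have similar coefficients, with four factors under the root.
Replacing each factor $\sqrt{\nu_\alpha+O(1)}$ by $\sqrt{\nu_\alpha}$, we find
that row $\nu$ of $B_h$ has sum $m\,e_h(M(\nu))+O(\sqrt m)$. Since
$2\xi(\nu)\xi(\nu')\le\xi(\nu)^2+\xi(\nu')^2$, every real unit vector $\xi$
satisfies
\begin{equation}\label{eq:rows}
\bra\xi B_h\ket\xi\le m\sum_\nu\xi(\nu)^2e_h(M(\nu))+O(\sqrt m).
\end{equation}
The same holds with $\sum_i(F_{\ell_i}+F_{r_i})$ in place of $B_h$ and $f$ in
place of $e_h$. On the other hand $\lambda_1\ge m\max e_h-O(1)$. So, whenever
$\bra\xi B_h\ket\xi\ge\lambda_1-1$,
\begin{equation}\label{eq:conc}
\sum_\nu\xi(\nu)^2\big(\max e_h-e_h(M(\nu))\big)=O(m^{-1/2}).
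\end{equation}
For $h>0$ the matrix $B_h$ is irreducible. Its top eigenvalue is therefore
simple, with a positive unit eigenvector $\psi$ that depends continuously on $h$.
We shall use the identity
\begin{equation}\label{eq:dirichlet}
\calD(\xi):=\bra\xi\lambda_1-B_h\ket\xi
=\sum_{\{\nu,\nu'\}}B_h(\nu,\nu')\psi(\nu)\psi(\nu')
\left(\frac{\xi(\nu)}{\psi(\nu)}-\frac{\xi(\nu')}{\psi(\nu')}\right)^2 .
\end{equation}

\emph{Balancing the phases.}
Let $\Omega_0$ consist of the arrays for which $M(\nu)$ is at least as close to
$M_0$ as to $M_1$, and let $\Omega_1=\Omega\setminus\Omega_0$. Put
$\rho=\|M_0-M_1\|$. Fix $\delta_0\le\rho/4$, smaller than half of every entry of
$M_0$ and $M_1$. Let $\delta\le\delta_0$ be a small constant, to be chosen later,
and let $U_i\subseteq\Omega_i$ be the set of arrays with
$\|M(\nu)-M_i\|<\delta$. The constants $c_1$ and $C_1$ below, and those in
$O(\delta)$, will not depend on $\delta$.

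Let $2\varepsilon(\delta)$ be the least amount by which $e_{h_*}$ falls short of
its maximum at distance at least $\delta$ from both $M_0$ and $M_1$. This is
positive by Lemma~\ref{lem:wells}. Put
$\eta=\min\{\varepsilon(\delta)/4,h_*/2\}$, and suppose $|h-h_*|\le\eta$. As
$0\le f\le2$, the function $e_h$ falls short of its own maximum by at least
$\varepsilon(\delta)$ at distance $\delta$ or more from $M_0$ and $M_1$, and by at
least $\varepsilon(\delta_0)$ at distance $\delta_0$ or more. Thus a vector
covered by (\ref{eq:conc}) has mass $o(1)$ outside $U_0\cup U_1$. (The mass of a
set is the sum of $\xi(\nu)^2$ over it.)

At $h=h_*+\eta$ we have $e_h\le\max e_{h_*}+\eta(f(M_0)+O(\delta))$ on $U_0$,
whereas $\max e_h\ge\max e_{h_*}+\eta f(M_1)$. If $\delta$ is small, then
(\ref{eq:conc}) shows that $\psi$ has mass $o(1)$ on $\Omega_0$. In the same way,
at $h=h_*-\eta$ it has mass $o(1)$ on $\Omega_1$. So for large $m$ we can fix a
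value of $h$ in between at which $\Omega_0$ and $\Omega_1$ each have mass
exactly $\frac12$.

\emph{The bottleneck.}
If $M(\nu)$ is at distance at least $\delta_0$ from $M_0$ and $M_1$, then row
$\nu$ of $B_h$ has sum at most $(1-c_0)\lambda_1$, for a constant $c_0>0$
independent of $\delta$. The eigenvalue equation then bounds $\psi(\nu)$ by
$1-c_0$ times the largest value of $\psi$ at an adjacent array. Suppose that $\nu$
is adjacent to an array in the other part of the partition. Then $M(\nu)$ is at
distance at least $\rho/2-o(1)$ from both $M_0$ and $M_1$. By (\ref{eq:dist}), it
takes at least $\rho^2m/100$ steps from $\nu$ to come within $\delta_0$ of
either. Iterating the bound gives
\begin{equation}\label{eq:barrier}
\psi(\nu)\le e^{-c_1m}
\end{equation}
for all such $\nu$, where $c_1>0$. Let $\phi$ equal $-\psi$ on $\Omega_0$ and
$\psi$ on $\Omega_1$. This is a unit vector orthogonal to $\psi$. Only pairs that
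cross the partition contribute to $\calD(\phi)$, so
\begin{equation}\label{eq:split}
2\gamma\le\calD(\phi)\le\poly(m)\,e^{-2c_1m}.
\end{equation}

\emph{The third eigenvalue.}
Let $\nu_i$ maximise $\psi$ on $U_i$, so that $\psi(\nu_i)^2\ge1/(4|\Omega|)$. Any
$\nu\in U_i$ can be reached from $\nu_i$ by moving units one at a time from entries
that are too large to entries that are too small. Carry out each such move in at
most two steps, each changing the colour of a single site. By (\ref{eq:dist})
there are at most $4\delta m$ steps. Every array on the path dominates the
entrywise minimum of $\nu$ and $\nu_i$, so all its entries are at least
$\delta_0^2m$. The field term therefore makes the entry of $B_h$ at each step at
least $h\delta_0^2m/d$. Since $\lambda_1=O(m)$, the eigenvalue equation shows that
$\psi$ falls by at most a constant factor at each step. Hence
$\psi\ge e^{-C_1\delta m}/\poly(m)$ along the whole path.

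Suppose that $\lambda_1-\lambda_3\le1$. The span of the top three eigenvectors
contains a real unit vector $\xi$ that vanishes at $\nu_0$ and $\nu_1$, and
$\calD(\xi)\le\lambda_1-\lambda_3$. Each term of (\ref{eq:dirichlet}) is at most
$\calD(\xi)$. Summing the increments of $\xi/\psi$ along the path, we get
$$
|\xi(\nu)|\le|\xi(\nu)|/\psi(\nu)\le\poly(m)\,e^{C_1\delta m}\sqrt{\calD(\xi)}
\qquad(\nu\in U_0\cup U_1).
$$
But $\xi$ has mass $1-o(1)$ on $U_0\cup U_1$. So in every case
$\lambda_1-\lambda_3\ge e^{-3C_1\delta m}$ for large $m$. We choose $\delta$ with
$3C_1\delta\le c_1/2$, and obtain from (\ref{eq:split}) that
\begin{equation}\label{eq:ratio}
2\gamma\le\calD(\phi)\le e^{-c_1m}(\lambda_1-\lambda_3).
\end{equation}

\emph{A lower bound on $\gamma$.}
In this paragraph only, we work in the product basis of all $2m$ sites. Entrywise,
$e^{B_h}\ge(e^{hF})^{\otimes2m}$, so every entry of $e^{B_h}$ is at least
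$q=(h/d)^{2m}$. The matrix $e^{B_h}-q\proj\psi$ is thus nonnegative and has the
positive eigenvector $\psi$. Its spectral radius is therefore $e^{\lambda_1}-q$.
It also has the eigenvalue $e^{\lambda_2}$, so
$2\gamma\ge qe^{-\lambda_1}\ge e^{-O(m)}$. This completes the proof of (a).

\emph{The qubit.}
Let $\psi'$ be the second unit eigenvector. The component of $\phi$ outside the
range of $\Pi$ has squared norm at most $\calD(\phi)/(\lambda_1-\lambda_3)$. By
(\ref{eq:ratio}) we can choose the sign of $\psi'$ so that
$\|\phi-\psi'\|=O(e^{-c_1m/2})$. Take $(\psi+\psi')/\sqrt2$ and
$(\psi-\psi')/\sqrt2$ as the eigenvectors of $Z$ for $+1$ and $-1$. Then
$\Pi(B_h-\lambda_1)\Pi=\gamma(X-1)$. These two vectors are within
$O(e^{-c_1m/2})$ of $\zeta_1$ and $\zeta_0$ respectively, where $\zeta_i$ equals
$\sqrt2\,\psi$ on $\Omega_i$ and zero elsewhere.

By (\ref{eq:barrier}), $\bra{\zeta_0}Q_{ab}\ket{\zeta_1}$ is exponentially small.
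Each $\zeta_i$ is nonnegative and invariant under permutations of the colours. So
$\bra{\zeta_i}Q_{aa}\ket{\zeta_i}=1/d$, and
$\bra{\zeta_i}Q_{ab}\ket{\zeta_i}=\beta_i/d$ for all $a\ne b$, with
$0\le\beta_i\le1$. This gives (b) with $\beta=(\beta_1+\beta_0)/2$ and
$\beta'=(\beta_1-\beta_0)/2$, except for the lower bound on $\beta'$.

For that, note that $\zeta_i$ is also invariant under exchanging the two sides.
Hence
$$
f_i:=\frac1m\bra{\zeta_i}\sum_j(F_{\ell_j}+F_{r_j})\ket{\zeta_i}
=\frac{2(1+k\beta_i)}d .
$$
The vector $\zeta_i$ has mass $1-o(1)$ on $U_i$. The version of (\ref{eq:rows})
for $f$ gives $f_0\le f(M_0)+O(\delta)+o(1)$. Also
$\calD(\zeta_1)=\calD(\phi)/2=o(1)$, so (\ref{eq:rows}) for $B_0$ gives
$$
hf_1=\frac{\bra{\zeta_1}B_h-B_0\ket{\zeta_1}}m
\ge e_h(M_1)-e_0(M_1)-O(\delta)-o(1)=hf(M_1)-O(\delta)-o(1).
$$
Since $f(M_0)<f(M_1)$, a small enough $\delta$ keeps $\beta'$ above a positive
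constant.

\emph{Computation.}
By (a), both $\lambda_1-\lambda_2$ and $\lambda_2-\lambda_3$ are at least
$e^{-Cm}$. So (a) and (b) survive, with slightly worse constants, if $h$ is
changed by $e^{-C'm}$ for a large constant $C'$. We can therefore try all $h$ on a
grid of this spacing. For each we diagonalise a matrix of order $\poly(m)$ to
$O(m)$ bits of precision, and test the relaxed conditions.
\end{proof}

\section{A reduction from the transverse Ising model}

It remains to couple the qubits, and to do so with the sign that penalises
agreement. A \emph{mediator} has a left site $o$ and two right sites $i,j$, called
its \emph{ports}. Its Hamiltonian is
$$
T=E_{oi}+E_{oj}+yF_i+zF_j .
$$
For $y,z>0$ this matrix is irreducible, so its top eigenvalue $\tau(y,z)$ is
simple. Let $\omega$ be the positive unit eigenvector, let $R$ be the inverse of
$\tau-T$ on $\omega^\perp$ (and zero on $\omega$), and write
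$\chi_{ij}=\bra\omega F_iRF_j\ket\omega$. Define $\chi_{ii}$ and $\chi_{jj}$
likewise.

\begin{lemma}\label{lem:mediator}
There are rational numbers $y,z>0$ for which $\chi_{ij}<0$.
\end{lemma}

\begin{proof}
The second-order formula for a simple eigenvalue gives
$\partial^2\tau/\partial y\,\partial z=2\chi_{ij}$. If this were nonnegative
for all $y,z>0$, then by integration and continuity
\begin{equation}\label{eq:super}
\tau(y,y)-\tau(y,0)-\tau(0,y)+\tau(0,0)\ge0\qquad\text{for all }y>0.
\end{equation}
The nonzero eigenvalues of $E_{oi}+E_{oj}$ are $d\pm1$, so $\tau(0,0)=d+1$.
Projecting port $i$ onto $g$ turns $E_{oi}$ into $F_o$. By
Lemma~\ref{lem:pert}(a), as $y\to\infty$ we therefore have $\tau(y,y)-2y\to2$ and
$$
\tau(0,y)-y=\tau(y,0)-y\to\lambda(F_o+E_{oj}).
$$
On the plane spanned by $\ket{gg}$ and $\sum_a\ket{aa}$, the operator
$F_o+E_{oj}$ has the matrix
$\left(\begin{smallmatrix}2&\sqrt k\\ \sqrt k&k\end{smallmatrix}\right)$ in an
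orthonormal basis. So its top eigenvalue is at least $(d+1+\sqrt{k^2+4})/2$. The
left side of (\ref{eq:super}) thus tends to at most $2-\sqrt{k^2+4}<0$, a
contradiction. Hence $\chi_{ij}<0$ somewhere, and so on an open set.
\end{proof}

Fix such $y$ and $z$. We reduce from the antiferromagnetic transverse Ising model.
Building on \cite{BH}, Piddock and Montanaro \cite{PManti} proved that it is
$\StoqMA$-complete to estimate, to inverse-polynomial precision, the least
eigenvalue of $\sum K_{uv}Z_uZ_v+\sum\Gamma_uX_u$, where the coefficients are
nonnegative and polynomially bounded. After negating and conjugating by $Z$ on
every qubit, the task is to estimate $\lambda(H_0)$, where
$$
H_0=\sum_u\Gamma_uX_u-\sum_{uv}K_{uv}Z_uZ_v .
$$
Let $n$ be the number of qubits, and let $\varepsilon=1/\poly(n)$ be a tenth of the
promise gap. At the cost of an error $\varepsilon$ we may assume that
$\Gamma_u\ge\varepsilon/n$ for all $u$. We transform $H_0$ in three steps. Each
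changes the top eigenvalue by a computable shift and an error of at most
$\varepsilon$.

First we introduce a separate mediator for each pair $uv$. Put
$x_{uv}^2=K_{uv}/(2|\chi_{ij}|)$ with $x_{uv}\ge0$, and let
$p_i=\bra\omega F_i\ket\omega$ and $p_j=\bra\omega F_j\ket\omega$. Define
$$
H_1=\sum_u\Gamma_uX_u+\sum_{uv}\Big(\Delta(T-\tau)
+\sqrt\Delta\,x_{uv}\big(Z_u(F_i-p_i)+Z_v(F_j-p_j)\big)\Big),
$$
where $T,i,j$ refer to the mediator of $uv$. Apply Lemma~\ref{lem:pert}(b) with
$A=\sum(T-\tau)$, whose gap is a constant, and $W=\sum\Gamma_uX_u$. Each coupling
term takes its own mediator from $\omega$ into $\omega^\perp$ and leaves the
others alone, so there are no cross terms between mediators. The effective
operator is
$$
\sum_u\Gamma_uX_u+\sum_{uv}x_{uv}^2(\chi_{ii}+\chi_{jj}+2\chi_{ij}Z_uZ_v),
$$
which is $H_0$ plus a constant. Some $\Delta=\poly(n)$ makes the error at most
$\varepsilon$. We also take $\Delta$ so large that
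$\Delta\min\{y,z\}\ge\sqrt\Delta\,x_{uv}/c$ for all $uv$, where $c$ is the constant
of Lemma~\ref{lem:qubit}.

Next we replace each qubit $u$ by a block of size $m$, tuned as in
Lemma~\ref{lem:qubit}, with Hamiltonian $(\Gamma_u/\gamma)B_h$. On the range of
$\Pi$ this is $\Gamma_uX_u$ plus a constant. The mediators are kept. To reproduce
a term $\mu Z_u(F_i-p_i)$ of $H_1$, where $\mu=\sqrt\Delta\,x_{uv}$, we join the
port $i$ to every left site of block $u$, with weight $\mu/(\beta'm)$. These edges
contribute $(\mu/\beta')\sum_{ab}Q_{ab}\otimes\ket a\bra b_i$. By
Lemma~\ref{lem:qubit}(b), the compression of this operator is, up to an error
$O(\mu e^{-cm})$,
$$
\frac\mu{\beta'}\Big(\frac1d+(\beta+\beta'Z_u)\Big(F_i-\frac1d\Big)\Big)
=\mu Z_u(F_i-p_i)+\frac{\mu\beta}{\beta'}F_i
+\mu\Big(p_i-\frac1d\Big)Z_u+\text{const}.
$$
We cancel the second term on the right by lowering the field at the port. That
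field remains nonnegative by the choice of $\Delta$. To cancel the third, observe
that $m^{-1}\sum_jF_{\ell_j}$ compresses to $(k\beta'/d)Z_u$ plus a constant, with
error $O(e^{-cm})$. So we add a suitable real multiple of this operator to block
$u$. The total multiple is at most $\poly(n)$ in absolute value, with a bound
independent of $m$. The field already present at each site of the block is
$\Gamma_uh/\gamma\ge\varepsilon h e^{cm}/n$. All fields therefore remain
nonnegative once $m$ is a large multiple of $\log n$. Let $H_2$ be the resulting
Hamiltonian with fields. Its graph is bipartite, since all ports are on the right.

The operator $H_2$ is invariant under permutations of the dimers within each
block, so we may restrict every block to its symmetric subspace. Write
$$
H_2=A+V+\sum_u\frac{\Gamma_u\lambda_1}\gamma,\qquad
A=\sum_u\frac{\Gamma_u}\gamma\big((B_h-\lambda_1)(1-\Pi)\big)_u .
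$$
By Lemma~\ref{lem:qubit}(a), the gap of $A$ is at least $\varepsilon e^{cm}/n$. The
norm of $V$ is at most $\poly(n)$, with a bound independent of $m$. The compression
of $V$ to the kernel of $A$ is $H_1$ plus a constant, with error
$\poly(n)e^{-cm}$. By Lemma~\ref{lem:pert}(a), some $m=O(\log n)$ makes the total
error at most $\varepsilon$. For this $m$ we have $1/\gamma\le e^{Cm}=\poly(n)$. So
all the weights and fields of $H_2$ are polynomially bounded, and they and the
shift can be computed to any inverse-polynomial precision in polynomial time.

Finally we round the weights and fields to rationals, at the cost of a further
error $\varepsilon$, and remove the fields by Lemma~\ref{lem:fields}. The result is
an instance of $\EPR_d$ whose top eigenvalue determines $\lambda(H_0)$ to within
less than half the promise gap.

In the other direction, $-H_G$ becomes a local Hamiltonian on qubits with
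nonpositive off-diagonal entries when each site is written in binary. We let a
term vanish on unused bit strings. An unused string at a site then has the effect
of deleting that site from $G$, which cannot increase $\lambda(H_G)$. So $\EPR_d$
is in $\StoqMA$ by \cite{BBT}. We have proved the following.

\begin{theorem}\label{thm:main}
For every fixed $d\ge3$, the problem $\EPR_d$ is $\StoqMA$-complete. In particular,
the ground energy of the SU($d$) antiferromagnet on bipartite graphs is $\NP$-hard
to estimate to inverse-polynomial precision.
\end{theorem}

Membership of $\StoqMA$ did not use the bipartition, so the theorem also holds for
arbitrary graphs. For $d=3$ it applies to a familiar SU(2)-invariant model. In the
Cartesian basis for two spins of magnitude $1$ we have
$(\mathbf S_u\cdot\mathbf S_v)^2=1+E_{uv}$. Hence the biquadratic model
$-\sum w_{uv}(\mathbf S_u\cdot\mathbf S_v)^2$, with $w_{uv}\ge0$, is
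$\StoqMA$-complete. There is a consequence at positive temperature too. On $N$
sites, $\log\Tr e^{H_G}$ is within $N\log d$ of $\lambda(H_G)$, and the weights may
be scaled up by any polynomial. So for $d\ge3$ the partition function has no fully
polynomial randomised approximation scheme, by quantum Monte Carlo or otherwise,
unless $\NP=\mathsf{RP}$. Our graphs have unbounded degree and widely varying
weights, and the theorem says nothing about a fixed lattice.

It is instructive to see where the argument stops when $d=2$. The mediator still
works, and so does Lemma~\ref{lem:fields}. What fails is the block. The identity
(\ref{eq:square}) places the coexistence of the two phases at the field
$h_*=(k-1)(1-J/k)/2$, which is zero when $k=1$. The two roots then satisfy
$t_0t_1=1$, and describe the same state up to a rotation. This fits the algorithms
of \cite{RT,BGLW}, which rest on the fact that, for $d=2$, a field at every site
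forces an inverse-polynomial spectral gap. Lemma~\ref{lem:qubit} shows,
unconditionally, that this fact has no analogue for $d\ge3$: the block has a field
of constant strength at every site, and its gap is exponentially small.

\begin{thebibliography}{99}

\bibitem{Affleck} I. Affleck. Large-$n$ limit of SU($n$) quantum ``spin'' chains.
\emph{Phys. Rev. Lett.} 54:966, 1985.

\bibitem{ADW} M. Aizenman, H. Duminil-Copin and S. Warzel. Dimerization and N\'eel
order in different quantum spin chains through a shared loop representation.
\emph{Ann. Henri Poincar\'e} 21, 2020.

\bibitem{BBT} S. Bravyi, A. J. Bessen and B. M. Terhal. Merlin-Arthur games and
stoquastic complexity. arXiv:quant-ph/0611021, 2006.

\bibitem{BGLW} S. Bravyi, D. Gosset, Y. Liu and B. Wong. Efficient quantum
algorithm for Heisenberg spin systems. arXiv:2607.14401, 2026.

\bibitem{BH} S. Bravyi and M. Hastings. On complexity of the quantum Ising model.
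\emph{Comm. Math. Phys.} 349, 2017.

\bibitem{CM} T. Cubitt and A. Montanaro. Complexity classification of local
Hamiltonian problems. \emph{SIAM J. Comput.} 45, 2016. arXiv:1311.3161.

\bibitem{GJ} L. A. Goldberg and M. Jerrum. Approximating the partition function of
the ferromagnetic Potts model. \emph{J. ACM} 59(5), 2012.

\bibitem{HKT} K. Harada, N. Kawashima and M. Troyer. N\'eel and spin-Peierls ground
states of two-dimensional SU($N$) quantum antiferromagnets.
\emph{Phys. Rev. Lett.} 90:117203, 2003.

\bibitem{HS} C. A. Hurst and S. Sherman. Griffiths' theorems for the ferromagnetic
Heisenberg model. \emph{Phys. Rev. Lett.} 22:1357, 1969.

\bibitem{JKKMP} T. J\"org, F. Krzakala, J. Kurchan, A. C. Maggs and J. Pujos.
Energy gaps in quantum first-order mean-field-like transitions: the problems that
quantum annealing cannot solve. \emph{EPL} 89:40004, 2010.

\bibitem{King} R. King. An improved approximation algorithm for Quantum Max-Cut on
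triangle-free graphs. \emph{Quantum} 7:1180, 2023.

\bibitem{Lieb} E. H. Lieb. The classical limit of quantum spin systems.
\emph{Comm. Math. Phys.} 31, 1973.

\bibitem{MS} K. Marwaha and J. Sud. A complexity phase transition at the EPR
Hamiltonian. arXiv:2604.13026, 2026.

\bibitem{PManti} S. Piddock and A. Montanaro. The complexity of antiferromagnetic
interactions and 2D lattices. \emph{Quantum Inf. Comput.} 17, 2017.
arXiv:1506.04014.

\bibitem{PMqudit} S. Piddock and A. Montanaro. Universal qudit Hamiltonians.
\emph{Comm. Math. Phys.} 382, 2021. arXiv:1802.07130.

\bibitem{RT} C. Rayudu and J. Takahashi. Spectral gap of Lee-Yang Hamiltonians.
arXiv:2607.10765, 2026.

\bibitem{RS} N. Read and S. Sachdev. Some features of the phase diagram of the
square lattice SU($N$) antiferromagnet. \emph{Nuclear Phys. B} 316:609, 1989.

\bibitem{TSC} J. Takahashi, S. Slezak and E. Crosson. Rapidly mixing loop
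representation quantum Monte Carlo for Heisenberg models on star-like bipartite
graphs. Preprint, 2024.

\end{thebibliography}

\end{document}
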